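\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

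\begin{document}

\title[A convex-order Wishart product inequality]{A convex-order strengthening of the product inequality for real Wishart minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wishart product inequality compares the joint moments of disjoint principal minors with those of independent copies. This paper proves a comparison of the distributions themselves: a sum of arbitrary nondecreasing functions of the minors dominates its independent counterpart in the convex order. In particular, the minors are positively upper orthant dependent. The result holds for real Wishart matrices with an even number $\alpha$ of degrees of freedom, for any scale matrix and any number of minors of order $1$, $2$ or $\alpha$. Minors of the other orders are covered under a rank condition, or up to independent chi-square factors. A sharp plank theorem for real Grassmannians follows. The proof rests on counting dimensions of polynomial ideals whose zeros are real.
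\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1932, Wilks \cite{Wilks} proposed the determinant of a sample covariance matrix as a measure of multivariate scatter. When several groups of variables are observed on the same normal sample, their generalized variances are, up to constants, disjoint principal minors of one Wishart matrix. Each minor has an elementary distribution, but the way in which they depend on one another is much harder to describe.

Let $\Sigma$ be a real nonnegative definite matrix of size $p\times p$. For an integer $\alpha\geq 1$, write $\mathfrak{X}\sim\mathcal{W}_p(\alpha,\Sigma)$ if $\mathfrak{X}$ has the law of $Z^{\top}Z$, where $Z$ has $\alpha$ independent $\mathcal{N}_p(0,\Sigma)$ rows. Partition $\mathfrak{X}=(\mathfrak{X}_{ij})$ and $\Sigma=(\Sigma_{ij})$ into blocks of size $p_i\times p_j$, where $p_1+\dots+p_d=p$. Genest, Ouimet and Richards \cite{GOR1} conjectured, for the Wishart law with any real $\alpha>p-1$, that
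\begin{equation}\label{eq:WPI}
\EE\left\{\prod_{i=1}^d(\det\mathfrak{X}_{ii})^{\nu_i}\right\}\geq\prod_{i=1}^d\EE\{(\det\mathfrak{X}_{ii})^{\nu_i}\},\qquad \nu_1,\ldots,\nu_d\in[0,\infty).
\end{equation}
They settled the case $d=2$ in \cite{GOR2} by expressing the left-hand side through a hypergeometric function of matrix argument. The model for \eqref{eq:WPI} is the Gaussian product inequality, that is, the case $\alpha=p_1=\dots=p_d=1$, which goes back to Frenkel \cite{Frenkel} and was proved by Ouimet and Greaves \cite{OG}. Inequality \eqref{eq:WPI} itself was proved by Zhao \cite{Zhao1} and then, by another method, by Wang \cite{Wang}.

Inequality \eqref{eq:WPI} suggests that correlation always makes the minors more likely to be large together. The precise form of this statement is
\begin{equation}\label{eq:tail}
\PP\left(\bigcap_{i=1}^d\{\det\mathfrak{X}_{ii}>t_i\}\right)\geq\prod_{i=1}^d\PP(\det\mathfrak{X}_{ii}>t_i),\qquad t_1,\ldots,t_d\in\R.
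\end{equation}
It amounts to \eqref{eq:WPI} with the powers replaced by arbitrary nonnegative nondecreasing functions. It does not follow from \eqref{eq:WPI}, since it is false for $\alpha=1$.

The corresponding question for lower tails is settled. For scalar blocks, it is answered by the inequalities of \v{S}id\'ak \cite{Sidak} and Royen \cite{Royen}, and Zhao \cite{Zhao2} extended Royen's inequality to minors. When $\alpha\geq 2+\max_ip_i$, Zhao also obtained comparisons for smooth functions of the logarithms of the minors, under positivity conditions on mixed derivatives of order up to four. These results, like Wang's proof of \eqref{eq:WPI}, come from splitting the blocks into two groups and showing that the groups are positively correlated. For upper tails, that intermediate statement is false for every $\alpha$; see Remark~\ref{rem:grouped}. No result of the form \eqref{eq:tail} seems to have been published for three or more real minors of order greater than one and a general scale matrix.

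The main result of this paper (Theorem~\ref{thm:main}) establishes \eqref{eq:tail}, and a stronger inequality in the convex order, for every $d$ and every $\Sigma$ when $\alpha$ is even and each $p_i$ belongs to $\{1,2,\alpha\}$. It also applies to blocks of any size that have at most two nonzero canonical correlations with the other variables, and to singular blocks. The remaining block sizes are covered only up to independent chi-square factors (Corollary~\ref{cor:noise}). For those sizes, and for odd $\alpha\geq3$ or noninteger $\alpha$, inequality \eqref{eq:tail} is not proved here.

It is asked in \cite{GOR2} whether the real linear polarization problem, which has since been solved \cite{MOM}, has a Wishart counterpart. Corollary~\ref{cor:plank} gives one for subspaces of any even dimension. It bounds every factor of the product separately, as Ball's complex plank theorem \cite{Ball} does.

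The proof combines the rows of $Z$ in pairs to form complex Gaussian vectors. Certain events are then approximated by homogeneous ideals of polynomials, in such a way that probabilities become dimensions. Dimensions are unaffected by a linear change of variables, and this is how $\Sigma$ is eliminated. The main difficulty is that a real minor is not the modulus of a holomorphic function of the paired rows. The required ideals are instead obtained by prescribing many real zeros.

Several ingredients have precedents. Norms of complex polynomials were used for product inequalities by Arias-de-Reyna \cite{Arias}. The principle that a polynomial cannot peak near its zeros underlies the proofs of plank theorems in \cite{GKP,OM}. The densities used below are partial Bergman kernels \cite{Berman,RWN}, and Lemma~\ref{lem:potential} exhibits a quadrature domain in the sense of Sakai \cite{Sakai}. No theorem from these works is needed.

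Section~\ref{sec:def} fixes the notation. Section~\ref{sec:results} contains the statements, and Section~\ref{sec:proofs} their proofs. Three auxiliary lemmas are collected in Appendix~\ref{app:lemmas}.

\section{Definitions}\label{sec:def}

For integrable random variables $U$ and $V$, write $U\cx V$ if $\EE\{\phi(U)\}\leq\EE\{\phi(V)\}$ for every convex function $\phi:\R\to\R$. By \cite[Theorem~3.A.1]{SS}, this holds if and only if
\[
\EE(U)=\EE(V)\quad\text{and}\quad\EE(U-s)_+\leq\EE(V-s)_+\quad\text{for all }s\in\R.
\]
Hence the order is preserved under limits in $L^1$. For variables with values in $\N_0=\{0,1,\ldots\}$ and equal means, it suffices to check $s\in\N=\{1,2,\ldots\}$.

Let $\gamma_m$ be the law with density $\pi^{-m}e^{-\|z\|^2}$ on $\C^m$. Let $\cP^m$ be the ring of complex polynomials in $m$ variables, with the norm $\|\cdot\|_{\gamma}$ of $L^2(\gamma_m)$, and let $\cP^m_k$ consist of the homogeneous polynomials of degree $k$. The monomials $\prod_jz_j^{k_j}/\sqrt{k_j!}$ form an orthonormal basis. Given subspaces $\cI_k\subseteq\cP_k^m$, define the \emph{density} of the graded subspace $\cI=\bigoplus_k\cI_k$ by
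\[
b_{\cI}(z)=e^{-\|z\|^2}\sum_{e}|e(z)|^2=e^{-\|z\|^2}\sup\{|f(z)|^2:f\in\cI,\ \|f\|_{\gamma}\leq1\},
\]
where $e$ runs over an orthonormal basis of $\cI$ made of homogeneous polynomials. For $\cI=\cP_k^m$, the sum equals $\|z\|^{2k}/k!$. Thus $b_{\cP^m}=1$, and $0\leq b_{\cI}\leq1$ in general. If $\zeta\sim\gamma_m$ and $n\in\N$, a change of scale in each term gives
\begin{equation}\label{eq:hilbert}
\EE\{b_{\cI}(\sqrt n\,\zeta)\}=(1-r)^m\sum_{k=0}^{\infty}r^k\dim\cI_k,\qquad r=\frac{n}{n+1}.
\end{equation}
A \emph{homogeneous ideal} is a graded subspace that is closed under multiplication by $\cP^m$.

Let $h:\C^m\to[0,\infty)$ be a continuous function whose level sets have measure zero. Call $h$ \emph{attainable} if, for every finite set $\mathcal{T}\subset\R$, there are homogeneous ideals $\cI^{n,t}$, indexed by $n\in\N$ and $t\in\mathcal{T}$, such that
\begin{enumerate}[\quad(a)]
\item $\cI^{n,t}\supseteq\cI^{n,t'}$ whenever $t<t'$;
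\item $b_{\cI^{n,t}}(\sqrt n\,z)\to0$ as $n\to\infty$, for almost every $z$ such that $h(z)<t$;
\item $\liminf_{n\to\infty}\EE\{b_{\cI^{n,t}}(\sqrt n\,\zeta)\}\geq\gamma_m(h>t)$.
\end{enumerate}
By (b) and dominated convergence, the expectation in (c) then tends to $\gamma_m(h>t)$. Only levels $t>0$ need attention, because one can take $\cI^{n,t}=\cP^m$ otherwise. Attainability is preserved by unitary changes of variables, and by composition with continuous, strictly increasing, unbounded functions.

\section{Results}\label{sec:results}

Assume throughout that the diagonal blocks $\Sigma_{ii}$ are positive definite; $\Sigma$ itself may be singular. Let $\Delta_i$ be the product of the $\min(\alpha,p_i)$ largest eigenvalues of $\Sigma_{ii}^{-1}\mathfrak{X}_{ii}$, so that
\[
\Delta_i=\det\mathfrak{X}_{ii}/\det\Sigma_{ii}\qquad\text{if }p_i\leq\alpha.
\]
Let $\Delta_1^*,\ldots,\Delta_d^*$ be independent, with $\Delta_i^*$ distributed as $\Delta_i$. Finally, let $r_i$ be the rank of the $p_i\times(p-p_i)$ matrix $(\Sigma_{ij})_{j\neq i}$. This is the number of nonzero canonical correlations between the $i$th group of variables and the others, and $r_i\leq p_i$.

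\begin{theorem}\label{thm:main}
Let $\mathfrak{X}\sim\mathcal{W}_p(\alpha,\Sigma)$ with $\alpha$ even. Suppose that, for each $i\in\{1,\ldots,d\}$, either $r_i\leq2$ or $p_i\geq\alpha$. Then, for all nondecreasing functions $f_i:(0,\infty)\to\R$ such that the variables $f_i(\Delta_i)$ are integrable,
\begin{equation}\label{eq:main}
\sum_{i=1}^df_i(\Delta_i^*)\cx\sum_{i=1}^df_i(\Delta_i).
\end{equation}
\end{theorem}

The choice $f_i=\nu_i\log$ and $\phi=\exp$ gives \eqref{eq:WPI}. Indicator functions give the following statements, the first of which contains \eqref{eq:tail}.

\begin{corollary}\label{cor:tail}
Under the assumptions of Theorem~\ref{thm:main}, let $g_1,\ldots,g_d$ be nonnegative nondecreasing functions. Then
\begin{equation}\label{eq:product}
\EE\left\{\prod_{i=1}^dg_i(\Delta_i)\right\}\geq\prod_{i=1}^d\EE\{g_i(\Delta_i)\}.
\end{equation}
Moreover, for every $k\leq d$, the expected sum of the $k$ largest of the variables $g_i(\Delta_i)$ is at most the corresponding quantity for the variables $g_i(\Delta_i^*)$.
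\end{corollary}

The next corollary places no condition on the ranks $r_i$. It recovers \eqref{eq:WPI} for every even $\alpha$, because the extra factors cancel from that inequality.

\begin{corollary}\label{cor:noise}
Let $\alpha$ be even and $p_1,\ldots,p_d\leq\alpha$. Let $\xi_i$ be a product of chi-square variables with $1,2,\ldots,\alpha-p_i$ degrees of freedom, all factors being independent of each other and of the variables $\Delta_j$ and $\Delta_j^*$. Then \eqref{eq:main} and \eqref{eq:product} hold with $\xi_i\Delta_i$ and $\xi_i\Delta_i^*$ in place of $\Delta_i$ and $\Delta_i^*$.
\end{corollary}

For two $\alpha$-dimensional subspaces $E,F\subseteq\R^m$, let $J(E,F)$ be the product of the cosines of their principal angles. It is the factor by which the orthogonal projection from $F$ to $E$ multiplies volumes.

\begin{corollary}\label{cor:plank}
Let $E_1,\ldots,E_d\subseteq\R^m$ be subspaces of even dimension $\alpha$, and let $\theta_1,\ldots,\theta_d>0$ have sum $1$. Then there is an $\alpha$-dimensional subspace $F\subseteq\R^m$ such that
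\[
J(E_i,F)\geq\theta_i^{\alpha/2}\qquad\text{for every }i\in\{1,\ldots,d\}.
\]
\end{corollary}

\begin{remark}
Corollary~\ref{cor:plank} is sharp. Indeed, if the $E_i$ are mutually orthogonal, the arithmetic-geometric mean inequality gives $\sum_iJ(E_i,F)^{2/\alpha}\leq1$ for every $F$. The corollary implies $\max_F\prod_iJ(E_i,F)\geq d^{-\alpha d/2}$, which for $\alpha=1$ would be the real linear polarization inequality. The corollary itself is false for $\alpha=1$: for three lines in the plane at mutual angles $\pi/3$, one has $\max_F\min_iJ(E_i,F)=1/2<3^{-1/2}$. As its proof uses the parity of $\alpha$ only through \eqref{eq:tail}, that inequality also fails for $\alpha=1$.
\end{remark}

\begin{remark}\label{rem:grouped}
There is no two-group version of \eqref{eq:tail}. Let $z,w$ be independent standard normal vectors in $\R^{\alpha}$, and let $Z$ have the columns $z+\varepsilon w$, $z-\varepsilon w$ and $w$. Given $w$, the event $A=\{\mathfrak{X}_{11}>1,\mathfrak{X}_{22}>1\}$ says that $z$ avoids the two unit balls centered at $\pm\varepsilon w$. Therefore
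\[
\PP(A\mid w)=\PP(\|z\|>1)-c\,\varepsilon\|w\|+O(\varepsilon^2\|w\|^2)
\]
for some $c>0$. For small $\varepsilon>0$, the events $A$ and $\{\mathfrak{X}_{33}>1\}$ are thus negatively correlated. By continuity, this persists for some positive definite $\Sigma$.
\end{remark}

\section{Proofs}\label{sec:proofs}

Theorem~\ref{thm:main} follows from two propositions. The first is an inequality for attainable functions. The second shows that the minors are attainable as functions of two rows of $Z$.

\begin{proposition}\label{prop:transfer}
Let $\zeta\sim\gamma_m$ and $\zeta_i=A_i\zeta$, where $A_i\in\C^{m_i\times m}$ has orthonormal rows, for $i\in\{1,\ldots,d\}$. Let $\zeta_1^*,\ldots,\zeta_d^*$ be independent with $\zeta_i^*\sim\gamma_{m_i}$. Let $h_i$ be attainable on $\C^{m_i}$, and let
\begin{equation}\label{eq:step}
f_i(x)=\sum_{a\in\cA_i}\mathbf{1}\{x>t_a\},
\end{equation}
where $\cA_1,\ldots,\cA_d$ are disjoint finite sets and the real numbers $t_a$ need not be distinct. Then $\sum_if_i\{h_i(\zeta_i^*)\}\cx\sum_if_i\{h_i(\zeta_i)\}$.
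\end{proposition}

\begin{proof}
Take the $\zeta_i^*$ independent of $\zeta$, and replace $\zeta_i$ by $(1-\varepsilon^2)^{1/2}\zeta_i+\varepsilon\zeta_i^*$. The joint covariance matrix becomes nonsingular, and the bounded variables $f_i\{h_i(\zeta_i)\}$ are recovered almost surely as $\varepsilon\to0$. One may therefore assume that $m=m_1+\dots+m_d$ and that $z\mapsto(A_1z,\ldots,A_dz)$ is invertible. The two sums have equal means, so it remains to compare their expected excesses over a fixed $s\in\N$.

Put $\cA=\bigcup_i\cA_i$. Choose vectors $c_a\in\C^s$, $a\in\cA$, such that any $s$ or fewer of them are linearly independent, and let
\[
\mathcal{V}=\Big\{v\in\C^{\cA}:\sum_av_ac_a=0\Big\}.
\]
For $S\subseteq\cA$, the vectors of $\mathcal{V}$ supported on $S$ form a subspace $\mathcal{V}_S$ of dimension $(\#S-s)_+$.

Fix $n$. For $a\in\cA_i$, let $\cI^a\subseteq\cP^{m_i}$ be the ideal attached to $h_i$ at level $t_a$. Let $\cJ^a\subseteq\cP^m$ be the ideal generated by the polynomials $f(A_iz)$, $f\in\cI^a$. Consider the graded space of vector-valued polynomials
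\[
\cJ=\Big\{F=(F_a)_{a\in\cA}:F_a\in\cJ^a\text{ for all }a,\ \sum_aF_ac_a=0\Big\},
\]
with $\|F\|_{\gamma}^2=\sum_a\|F_a\|_{\gamma}^2$. Its size will be computed in two ways.

First, by (a), each $\cP^{m_i}$ has a basis of homogeneous polynomials that contains a basis of every $\cI^a$, $a\in\cA_i$. The products $e(z)=\prod_ie_i(A_iz)$ of such basis elements form a basis of $\cP^m$. Let $S(e)=\bigcup_i\{a\in\cA_i:e_i\in\cI^a\}$. Then $\cJ^a$ is spanned by the products $e$ with $a\in S(e)$, and so $\cJ=\bigoplus_ee\otimes\mathcal{V}_{S(e)}$. Consequently,
\begin{equation}\label{eq:count}
(1-r)^m\sum_kr^k\dim\cJ_k=\sum_e\{\#S(e)-s\}_+\prod_{i=1}^d(1-r)^{m_i}r^{\deg e_i}.
\end{equation}
The weights on the right define a probability measure under which $e_1,\ldots,e_d$ are independent. By \eqref{eq:hilbert}, the event $\{e_i\in\cI^a\}$ has a probability that tends to $\gamma_{m_i}(h_i>t_a)$. For fixed $i$, these events are nested in the same way as the events $\{h_i>t_a\}$. Hence, as $n\to\infty$, the quantity \eqref{eq:count} tends to
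\begin{equation}\label{eq:indep}
\EE\Big[\sum_if_i\{h_i(\zeta_i^*)\}-s\Big]_+.
\end{equation}

Second, define the Hermitian matrix
\[
M_n(z)=e^{-\|z\|^2}\sum_FF(z)\overline{F(z)}^{\top},
\]
where $F$ runs over a homogeneous orthonormal basis of $\cJ$. As in \eqref{eq:hilbert}, the left-hand side of \eqref{eq:count} equals $\EE\{\tr M_n(\sqrt n\,\zeta)\}$. For $v\in\C^{\cA}$,
\[
\bar v^{\top}M_n(z)v=e^{-\|z\|^2}\sup\{|\bar v^{\top}F(z)|^2:F\in\cJ,\ \|F\|_{\gamma}\leq1\}\leq\|v\|^2.
\]
Thus the eigenvalues of $M_n(z)$ lie in $[0,1]$, its range lies in $\mathcal{V}$, and its $a$th diagonal entry is at most $b_{\cJ^a}(z)$.

For $a\in\cA_i$, complete $A_iz$ to a unitary system of coordinates on $\C^m$. Because $\cI^a$ is an ideal, one has $\cJ^a=\cI^a\otimes\cP^{m-m_i}$ in these coordinates as well. Taking products of orthonormal bases gives
\[
b_{\cJ^a}(z)=b_{\cI^a}(A_iz).
\]
Let $S(z)=\bigcup_i\{a\in\cA_i:h_i(A_iz)>t_a\}$. By (b), for almost every $z$, each limit point of the matrices $M_n(\sqrt n\,z)$ has zero diagonal entries outside $S(z)$. Such a limit is nonnegative definite, so its range lies in $\mathcal{V}_{S(z)}$. Therefore
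\[
\limsup_{n\to\infty}\,\tr M_n(\sqrt n\,z)\leq\dim\mathcal{V}_{S(z)}=\Big[\sum_if_i\{h_i(A_iz)\}-s\Big]_+.
\]
The traces are bounded by $\#\cA$. By Fatou's lemma, \eqref{eq:indep} is at most the integral of the right-hand side with respect to $\gamma_m$, as required.
\end{proof}

In what follows, $z=x+\ii y$ with $x,y\in\R^m$, and $\|x\wedge y\|^2=\|x\|^2\|y\|^2-(x^{\top}y)^2$.

\begin{proposition}\label{prop:attain}
The following functions are attainable:
\begin{enumerate}[\quad\rm(i)]
\item $h(z)=|z|^2$ on $\C$;
\item $h(z)=2\|x\wedge y\|$ on $\C^m$, for every $m\geq2$;
\item $h(z)=\det(S+xx^{\top}+yy^{\top})$ on $\C^2$, for every real nonnegative definite matrix $S$ of size $2\times2$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of part {\rm(i)}]
Take the ideal generated by $z^{\lceil nt\rceil}$. Its density at $\sqrt n\,z$ is the probability that a Poisson variable with mean $n|z|^2$ is at least $nt$. This tends to $\mathbf{1}\{|z|^2>t\}$ whenever $|z|^2\neq t$.
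\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
Let $\Sph$ be the unit sphere of $\R^m$. Apply Lemma~\ref{lem:norming} to the degrees $\lfloor nt\rfloor$, $t\in\mathcal{T}$. Let $\cI^{n,t}$ consist of the polynomials that vanish on the complex lines through the points of the corresponding finite set $\Xi^{n,t}\subset\Sph$. These are homogeneous ideals, and (a) holds.

Fix $t$, put $T=\lfloor nt\rfloor$, and drop the superscripts. Then $\#\Xi=\dim\cP_T^m$, and there are constants $C_n$ of polynomial growth in $n$ such that
\begin{equation}\label{eq:norming}
\max_{\Sph}|f|\leq C_n\max_{\Xi}|f|\qquad\text{for all }f\in\cP_k^m\text{ and }k\leq T.
\end{equation}

For $k>T$, one has $\dim\cI_k\geq\dim\cP_k^m-\dim\cP_T^m=\sum_{j=T+1}^k\dim\cP_j^{m-1}$. By \eqref{eq:hilbert},
\[
\EE\{b_{\cI}(\sqrt n\,\zeta)\}\geq(1-r)^{m-1}\sum_{j>T}r^j\dim\cP_j^{m-1}.
\]
The right-hand side is the probability that a sum of $m-1$ independent geometric variables with mean $n$ exceeds $T$. It tends to the probability that a gamma variable with shape $m-1$ and scale $1$ exceeds $t$. On the other hand, $h(\zeta)^2$ is a product of independent chi-square variables with $m$ and $m-1$ degrees of freedom. By the duplication formula, $\EE\{h(\zeta)^{q}\}=\Gamma(m-1+q)/\Gamma(m-1)$ for all $q\geq0$. Hence $h(\zeta)$ has this same gamma law, which proves (c).

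To prove (b), fix $z$ and $s$ with $h(z)<s<t$, and put $C=\|z\|^2+1$. In the notation of Lemma~\ref{lem:harmonic}, let $\Pi$ be the orthogonal projection of $L^2(\gamma_m)$ onto the sum of the spaces $\cH_{k,\ell}$ with $k\leq Cn$ and $\ell\leq ns$. The first step is to show that
\begin{equation}\label{eq:low}
\|\Pi f\|_{\gamma}\leq\varepsilon_n\|f\|_{\gamma}\quad\text{for all }f\in\cI,\qquad\text{where }\varepsilon_n\to0.
\end{equation}
It suffices to treat $f\in\cI_k$ with $k\leq Cn$, and $n$ so large that $ns<T$. Write $f=f'+f''$, where $f'$ collects the components with $\ell\leq T$. On $\Sph$, $f'$ agrees with a homogeneous polynomial of degree at most $T$, and $f'=-f''$ on $\Xi$. By \eqref{eq:norming} and Lemma~\ref{lem:harmonic},
\[
\|f'\|_{\Sph}^2\leq C_n^2\max_{\Sph}|f''|^2\leq C_n^2\dim\cP_k^m\,\|f''\|_{\Sph}^2.
\]
The constants $c_{k,\ell}$ of that lemma increase with $\ell$, and $c_{k,\ell+2}/c_{k,\ell}\geq1+2s/C$ when $\ell\geq ns$. Passing from an index $\ell\leq ns$ to an index greater than $T$ involves at least $(T-ns)/2-1$ such steps. Therefore
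\[
\|\Pi f\|_{\gamma}^2\leq C_n^2\dim\cP_k^m\,(1+2s/C)^{1-(T-ns)/2}\,\|f''\|_{\gamma}^2,
\]
which gives \eqref{eq:low}.

Now let $e_n(w)=\exp(\sqrt n\,w^{\top}\bar z-n\|z\|^2/2)$. This is a unit vector of $L^2(\gamma_m)$, and $\langle f,e_n\rangle=f(\sqrt n\,z)e^{-n\|z\|^2/2}$ for every polynomial $f$. By \eqref{eq:low},
\[
b_{\cI}(\sqrt n\,z)^{1/2}\leq\varepsilon_n+\|e_n-\Pi e_n\|_{\gamma}.
\]
The squared norms of the homogeneous components of $e_n$ are the Poisson weights with mean $n\|z\|^2$. Hence the components with $k>Cn$ have a total norm that tends to zero. For the components with $\ell>ns$, use the operator $\Lambda$ of Lemma~\ref{lem:harmonic}. Differentiation gives
\[
\frac{\Lambda e_n(w)}{e_n(w)}=-n\sum_{a<b}(w_a\bar z_b-w_b\bar z_a)^2+(m-1)\sqrt n\,w^{\top}\bar z.
\]
Under the probability measure $|e_n|^2\gamma_m$, the vector $w$ has the law of $\sqrt n\,z+\zeta$. Since $-\sum_{a<b}(z_a\bar z_b-z_b\bar z_a)^2=h(z)^2$, it follows that
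\[
\|n^{-2}\Lambda e_n-h(z)^2e_n\|_{\gamma}\to0.
\]
For $\ell>ns$, the eigenvalue of $n^{-2}\Lambda$ on $\cH_{k,\ell}$ exceeds $s^2$, and $s^2>h(z)^2$. The total norm of these components therefore tends to zero as well. Thus $\|e_n-\Pi e_n\|_{\gamma}\to0$, which proves (b).
\end{proof}

\begin{proof}[Proof of part {\rm(iii)}]
After a real orthogonal change of variables, $S$ is diagonal with $S_{11}\leq S_{22}$. Put $\tau=S_{11}+S_{22}$ and $b=S_{22}-S_{11}$, so that $0\leq b\leq\tau$. Use the unitary coordinates $w_1=(z_1+\ii z_2)/\sqrt2$ and $w_2=(z_1-\ii z_2)/\sqrt2$, and set
\[
N=\|z\|^2,\qquad u=w_1/w_2\in\hC=\C\cup\{\infty\},\qquad B(u)=2w_1\bar w_2=\frac{2Nu}{1+|u|^2}.
\]
Under $\gamma_2$, the variable $u$ is independent of $N$ and has the uniform law $\sigma$ on the Riemann sphere. Every real symmetric $2\times2$ matrix $M$ satisfies $4\det M=(\tr M)^2-|M_{11}-M_{22}+2\ii M_{12}|^2$. Hence, for $t>0$,
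\[
h(z)>t\iff|B(u)-b|^2<\rho(N),\qquad\text{where }\rho(N)=(\tau+N)^2-4t.
\]
For $N>0$, this holds for some $u$ if and only if $\rho(N)>(b-N)_+^2$, that is, if and only if $N$ exceeds some $N_0\geq0$.

Define
\[
q(N,\varphi)=\{(N-b\cos\varphi)^2-\rho(N)\}_+^{1/2}.
\]
Because $b\leq\tau$, this function is nonincreasing in $N$. With $L=\lfloor\sqrt n\rfloor$ and $\varphi_j=2\pi j/L$, put
\[
P_k(w)=\prod_{j=1}^L(w_1-e^{\ii\varphi_j}w_2)^{\lfloor n\,q(k/n,\varphi_j)/L\rfloor}.
\]
Let $\cI_k=\{0\}$ for $k\leq nN_0$. For $k>nN_0$, let $\cI_k$ consist of the elements of $\cP_k^2$ that are divisible by $P_k$. As $P_{k+1}$ divides $P_k$, the space $\cI=\cI^{n,t}=\bigoplus_k\cI_k$ is an ideal. Both $q$ and $N_0$ are nondecreasing in $t$, so (a) holds.

Let $N>N_0$ be such that $R=\rho(N)^{1/2}\notin\{b,N+b,|N-b|\}$. Since $t>0$, this excludes only finitely many values of $N$. Let $\Omega$, $K$, $\nu$, $g$ and $g_0$ be as in Lemma~\ref{lem:potential}. Consider any sequence $k=k_n$ with $k/n\to N$. Let $\nu_n$ be the counting measure of the zeros $e^{\ii\varphi_j}$ of $P_k$, with multiplicities, divided by $n$. By the convergence of Riemann sums, $\nu_n\to\nu$ weakly. Moreover, the support of $\nu_n$ eventually lies in any given neighborhood of $K$. In particular,
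\begin{equation}\label{eq:fraction}
\frac{\dim\cI_k}{k+1}\to1-\frac{\nu(\hC)}{N}=\sigma(\hC\setminus\Omega)=\PP\{h(\zeta)>t\mid\|\zeta\|^2=N\}.
\end{equation}
The right-hand side of \eqref{eq:hilbert} is the expectation of $\dim\cI_k/(k+1)$ when $k$ is, given $\zeta$, a Poisson variable with mean $n\|\zeta\|^2$. Thus \eqref{eq:fraction} implies (c).

To prove (b), associate with a nonzero $f\in\cP_k^2$ the function $f^{\sharp}(u)=|f(w)|^2/\|w\|^{2k}$. It is a constant multiple of $\prod_v[u,v]^2$, where $v$ runs over the $k$ zeros of $f$ in $\hC$ and $[u,v]$ is the chordal distance of Appendix~\ref{app:lemmas}. Since $k!\max f^{\sharp}\leq\|f\|_{\gamma}^2$, one has
\[
b_{\cI}(\sqrt n\,z)\leq\sum_{k=0}^{\infty}e^{-nN}\frac{(nN)^k}{k!}\,\beta_{n,k}(u),\qquad\beta_{n,k}(u)=\sup_{f\in\cI_k\setminus\{0\}}\frac{f^{\sharp}(u)}{\max f^{\sharp}}\leq1,
\]
with $\beta_{n,k}=0$ if $\cI_k=\{0\}$. The sum tends to zero if $N<N_0$. It is therefore enough to show that $\beta_{n,k}(u_0)\to0$ for $N$ and $k=k_n$ as above and every $u_0\in\Omega\setminus K$.

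Let $f=P_kQ$ be a nonzero element of $\cI_k$. Let $\lambda$ be the counting measure of the zeros of $Q$ divided by $n$, and let $\lambda'$ be the multiple of $\sigma|_{\hC\setminus\Omega}$ with the same total mass. In terms of the potentials of Appendix~\ref{app:lemmas},
\[
n^{-1}\log f^{\sharp}=\mathrm{const}+(U^{\nu_n}+U^{\lambda'})+(U^{\lambda}-U^{\lambda'}).
\]
The first bracket does not depend on $Q$. The mass of $\lambda'$ tends to $N\sigma(\hC\setminus\Omega)$, and $U^{\sigma}$ is constant. Hence the first bracket tends to $\mathrm{const}-g$, uniformly on the compact set $\partial\Omega\cup\{u_0\}$, which does not meet $K$.

The second bracket is upper semicontinuous on $\hC$ and subharmonic in $\Omega$. By the maximum principle, its value at some point $u_1\in\partial\Omega$ is at least its value at $u_0$. Therefore, uniformly in $f$,
\[
f^{\sharp}(u_0)\leq f^{\sharp}(u_1)\exp[-n\{g(u_0)-g_0+o(1)\}].
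\]
Since $g(u_0)>g_0$, one concludes that $\beta_{n,k}(u_0)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $M\in\N$, truncate $f_i$ at $\pm M$ and round it down to a multiple of $1/M$. The resulting functions of $\Delta_i$ converge in $L^1$ as $M\to\infty$. As each $\Delta_i$ has a continuous law, it therefore suffices, after an affine change of both sums, to treat functions $f_i$ of the form \eqref{eq:step}.

Write $Z=(Z_1,\ldots,Z_d)$, and replace $Z_i$ by $Z_i\Sigma_{ii}^{-1/2}$. Each $Z_i$ then has independent standard normal entries, and
\[
\Delta_i=\det(Z_i^{\top}Z_i)\ \text{ if }p_i\leq\alpha,\qquad\Delta_i=\det(Z_iZ_i^{\top})\ \text{ if }p_i\geq\alpha.
\]
Suppose that $2<p_i<\alpha$, so that $r_i\leq2$. After multiplying $Z_i$ on the right by an orthogonal matrix, its last $p_i-2$ columns are independent of all other columns of $Z$. By the Gram--Schmidt process, $\Delta_i$ is then the Gram determinant of the first two columns, multiplied by chi-square variables that are independent of those columns and of the other blocks. Conditioning on these factors for all such $i$, one may assume that every block satisfies $p_i\leq2$ or $p_i\geq\alpha$.

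Let $Z_1^*,\ldots,Z_d^*$ be copies of $Z_1,\ldots,Z_d$ that are independent of each other and of $Z$. Pass from $Z$ to $Z^*=(Z_1^*,\ldots,Z_d^*)$ in $\alpha/2$ steps, replacing two rows at a time. It is enough to show that each step decreases $\sum_if_i(\Delta_i)$ in the convex order, conditionally on the other $\alpha-2$ rows.

Let $x_i,y_i\in\R^{p_i}$ be the parts of the two rows that belong to block $i$, and put $\zeta_i=(x_i+\ii y_i)/\sqrt2$. The two rows are independent with the same covariance matrix. Hence $\zeta_1,\ldots,\zeta_d$ have a joint law of the form required in Proposition~\ref{prop:transfer}, and the step replaces them by independent copies. Let $Z_i'$ consist of the other rows of block $i$, which are now fixed. If $p_i\leq2$, then
\[
\Delta_i=\det(Z_i'^{\top}Z_i'+x_ix_i^{\top}+y_iy_i^{\top})
\]
is an attainable function of $\zeta_i$, by parts (i) and (iii) of Proposition~\ref{prop:attain}. If $p_i\geq\alpha$, then $Z_i'$ has rank $\alpha-2$ almost surely. Let the rows of the real matrix $V_i$ form an orthonormal basis of its kernel, which has dimension $p_i-\alpha+2\geq2$. Then
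\[
\Delta_i=\det(Z_i'Z_i'^{\top})\,\|V_ix_i\wedge V_iy_i\|^2,
\]
where the first factor is $1$ if $\alpha=2$. By part (ii), this is an attainable function of $V_i\zeta_i$. Proposition~\ref{prop:transfer}, applied with $V_i\zeta_i$ in place of $\zeta_i$ for these blocks, completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
With $f_i=\mathbf{1}_{(t_i,\infty)}$ and $\phi(x)=(x-d+1)_+$, the theorem gives \eqref{eq:product} for $g_i=\mathbf{1}_{(t_i,\infty)}$. The general case follows from $g_i=\int_0^{\infty}\mathbf{1}\{g_i>s\}\rd s$ and Tonelli's theorem. Next, the sum of the $k$ largest of the $g_i(\Delta_i)$ equals
\[
\int_0^{\infty}\min\Big[k,\sum_{i=1}^d\mathbf{1}\{g_i(\Delta_i)>s\}\Big]\rd s.
\]
As $x\mapsto\min(k,x)$ is concave, the second claim also follows from the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noise}]
Append $\alpha-p_i$ new independent standard normal columns to the $i$th block of $Z$. By the Gram--Schmidt process, this multiplies $\Delta_i$ by an independent factor distributed as $\xi_i$. All blocks now have size $\alpha$, so Theorem~\ref{thm:main} and Corollary~\ref{cor:tail} apply.
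\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plank}]
Let the columns of $W_i$ form an orthonormal basis of $E_i$, and put $D_i(Y)=\det(YW_i)^2$ for $Y\in\R^{\alpha\times m}$. Define
\[
a=\inf\{\tr(YY^{\top}):D_i(Y)\geq\theta_i^{\alpha}\text{ for all }i\}.
\]
The constraint set is closed and nonempty, so the infimum is attained. Let $G$ be an $\alpha\times m$ matrix with independent standard normal entries. By homogeneity and Corollary~\ref{cor:tail}, applied to $Z=(GW_1,\ldots,GW_d)$, one has, for all $s>0$,
\[
\PP\{\tr(GG^{\top})\geq sa\}\geq\PP\{D_i(G)>(s\theta_i)^{\alpha}\text{ for all }i\}\geq\prod_{i=1}^d\PP\{D_i(G)>(s\theta_i)^{\alpha}\}.
\]
As $s\to\infty$, the left-hand side is $\exp\{-sa/2+o(s)\}$. Each $D_i(G)$ is a product of $\alpha$ independent chi-square variables, so the right-hand side is at least $\exp\{-s\alpha/2+o(s)\}$. Thus $a\leq\alpha$.

Let $Y$ attain the infimum, and let $F$ be its row space. The arithmetic-geometric mean inequality gives $\det(YY^{\top})\leq1$. Hence $J(E_i,F)^2=D_i(Y)/\det(YY^{\top})\geq\theta_i^{\alpha}$ for every $i$.
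\end{proof}

\appendix

\section{Technical lemmas}\label{app:lemmas}

The first lemma records classical facts about spherical harmonics. Here $\|\cdot\|_{\Sph}$ is the $L^2$ norm for the uniform probability measure on the unit sphere $\Sph\subset\R^m$.

\begin{lemma}\label{lem:harmonic}
Let $m\geq2$. For $k=2j+\ell$ with $j,\ell\in\N_0$, let $\cH_{k,\ell}$ consist of the polynomials $(w^{\top}w)^jY(w)$, where $Y\in\cP_{\ell}^m$ is harmonic. Then $\cP_k^m=\bigoplus_{\ell}\cH_{k,\ell}$, and this decomposition is orthogonal for both $\|\cdot\|_{\gamma}$ and $\|\cdot\|_{\Sph}$. On $\cH_{k,\ell}$, the operator $\Lambda=-\sum_{a<b}(w_a\partial_b-w_b\partial_a)^2$ equals $\ell(\ell+m-2)$, and $\|f\|_{\gamma}^2=c_{k,\ell}\|f\|_{\Sph}^2$, where
\[
\frac{c_{k,\ell+2}}{c_{k,\ell}}=\frac{k+\ell+m}{k-\ell}\geq1+\frac{2\ell}{k}.
\]
Furthermore, $\max_{\Sph}|f|^2\leq\dim\cP_k^m\,\|f\|_{\Sph}^2$ for every $f\in\cP_k^m$.
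\end{lemma}

\begin{proof}
The decomposition and its orthogonality on $\Sph$ are in \cite[Chapter~5]{ABR}, and $-\Lambda$ is the spherical Laplacian. In $L^2(\gamma_m)$, multiplication by $w_a$ is adjoint to $\partial_a$ on polynomials. Hence $\Lambda$ is symmetric, and its eigenspaces are orthogonal there too. For harmonic $Y\in\cP_{\ell}^m$, one has $\|Y\|_{\gamma}^2=2^{\ell}(m/2)_{\ell}\|Y\|_{\Sph}^2$ by \cite[Theorem~5.14]{ABR}, where $(\cdot)_{\ell}$ is the rising factorial. Also,
\[
\sum_a\partial_a^2\{(w^{\top}w)^jY\}=4j(j+\ell+m/2-1)(w^{\top}w)^{j-1}Y.
\]
Induction on $j$ gives $c_{k,\ell}=2^kj!\,(m/2)_{\ell+j}$, and the ratio follows. Finally, for a basis of $\cP_k^m$ that is orthonormal on $\Sph$, the sum of the squared moduli is rotation invariant, and so equals $\dim\cP_k^m$ on $\Sph$. The last claim then follows from the Cauchy--Schwarz inequality.
\end{proof}

The second lemma is the usual construction of Fekete points, applied repeatedly.

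\begin{lemma}\label{lem:norming}
Let $0\leq T_1\leq\dots\leq T_L$ be integers, and put $M_j=\dim\cP_{T_j}^m$. There are sets $\Xi_1\subseteq\dots\subseteq\Xi_L\subset\Sph$ with $\#\Xi_j=M_j$ such that
\[
\max_{\Sph}|f|\leq M_j\cdots M_L\max_{\Xi_j}|f|\qquad\text{for all }f\in\cP_k^m\text{ and }k\leq T_j.
\]
\end{lemma}

\begin{proof}
Use downward induction, starting from $\Xi_{L+1}=\Sph$. No nonzero element of $\cP_{T_j}^m$ vanishes on $\Xi_{j+1}$. Fix a basis $(e_a)$ of this space, and choose $\Xi_j=\{\omega_1,\ldots,\omega_{M_j}\}\subseteq\Xi_{j+1}$ to maximize $|\det\{e_a(\omega_b)\}|$. The maximum is positive, and by Cramer's rule the associated Lagrange polynomials are bounded by $1$ on $\Xi_{j+1}$. Hence $\max_{\Xi_{j+1}}|f|\leq M_j\max_{\Xi_j}|f|$ on $\cP_{T_j}^m$, which gives the claim for $k=T_j$. For $k<T_j$, apply it to $f(w)(w^{\top}\omega)^{T_j-k}$, where $\omega$ maximizes $|f|$ on $\Sph$.
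\end{proof}

The third lemma concerns the Riemann sphere $\hC$. Let $\sigma$ be the probability measure with density $\pi^{-1}(1+|u|^2)^{-2}$. Define the chordal distance, extended to $\infty$ by continuity, and the potential of a measure $\mu$ by
\[
[u,v]^2=\frac{|u-v|^2}{(1+|u|^2)(1+|v|^2)},\qquad U^{\mu}(u)=\int\log[u,v]^2\,\mu(\mathrm{d}v).
\]

\begin{lemma}\label{lem:potential}
Let $N>0$, $b\geq0$ and $R>(b-N)_+$, with $R\notin\{b,N+b,|N-b|\}$. Put $B(u)=2Nu/(1+|u|^2)$, $B(\infty)=0$, and
\[
\Omega=\{u\in\hC:|B(u)-b|>R\},\qquad K=\{e^{\ii\varphi}:(N-b\cos\varphi)^2\geq R^2\}.
\]
Let $\nu$ be the measure $(2\pi)^{-1}\{(N-b\cos\varphi)^2-R^2\}^{1/2}\rd\varphi$ on $K$. Then $K\subset\Omega$ and $\nu(\hC)=N\sigma(\Omega)<N$. Moreover, $g=U^{N\sigma|_{\Omega}}-U^{\nu}$ is equal to a constant $g_0$ outside $\Omega$, and $g>g_0$ in $\Omega$.
\end{lemma}

\begin{proof}
If $R>N+b$, then $\Omega$ and $K$ are empty, so assume $R<N+b$. The map $B$ is the projection of a sphere of radius $N$ onto its equatorial disc. The only possible critical values of $|B-b|^2$ are $0$ and $(N\pm b)^2$. Hence $\partial\Omega=\{|B-b|=R\}$ is a finite union of smooth curves, and it is also the boundary of the nonempty open set $D=\{|B-b|<R\}$.

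On the unit circle, $|B-b|^2=(N-b\cos\varphi)^2+b^2\sin^2\varphi$. Since $R\neq|N\pm b|$, this shows that $K\subset\Omega$. Since $R>b-N$, one has $N-b\cos\varphi\geq R$ on $K$, so that $K$ is an arc or the whole circle.

For $u\notin\{0,\infty\}$, define
\[
E=N-\frac b2\Big(u+\frac1u\Big),\qquad H=N\,\frac{|u|^2-1}{|u|^2+1}-\frac b2\Big(u-\frac1u\Big),\qquad\delta=|B-b|^2-R^2.
\]
One checks directly that
\begin{equation}\label{eq:factor}
E-H=(B-b)/u,\qquad E+H=u(\bar B-b),
\end{equation}
and consequently $E^2-R^2=H^2+\delta$.

On $\overline\Omega\setminus K$, the value $H$ avoids the segment $[-\ii\sqrt\delta,\ii\sqrt\delta\,]$. Indeed, otherwise $H$ is imaginary and $E$ is real with $E^2\geq R^2$. Then $|E+H|=|E-H|$, so $|u|=1$ by \eqref{eq:factor}, and $u\in K$. Using the principal square root, one can therefore define the continuous function
\[
G=H(1+\delta/H^2)^{1/2}\qquad\text{on }\overline\Omega\setminus(K\cup\{0,\infty\}).
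\]
It is holomorphic in the interior of this set, because $G^2=E^2-R^2$. It equals $H$ on $\partial\Omega$ and differs from $H$ in $\Omega$.

For fixed $\delta>0$, the map $H\mapsto G$ takes no imaginary value on either open half-plane $\pm\re H>0$, and it preserves signs on the real axis. Thus $\re G$ has the sign of
\[
\re H=(|u|^2-1)\left(\frac{N}{1+|u|^2}-\frac{b\cos\varphi}{2|u|}\right),\qquad u=|u|e^{\ii\varphi}.
\]
The last factor is positive near $K$. It follows that $G$ tends to $(E^2-R^2)^{1/2}$ when $K$ is approached from outside the unit circle, and to $-(E^2-R^2)^{1/2}$ from inside.

Let $\kappa=(G-H)/u$ in $\Omega\setminus K$, and $\kappa=0$ outside $\Omega$. If $b<R$, then $\kappa$ vanishes near $0$ and $\infty$. If $b>R$, then $G-H\sim\delta/(2H)$ near these points, so $\kappa(u)\to(b^2-R^2)/b\neq0$ as $u\to0$. In both cases, $\kappa$ is bounded, continuous off $K$, and $O(|u|^{-2})$ at infinity.

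In $\Omega\setminus K$, one has $\bar\partial\kappa=-2N(1+|u|^2)^{-2}$. The jump across $K$ contributes the measure $(E^2-R^2)^{1/2}\rd\varphi$ to the distributional derivative. Hence
\[
\bar\partial\kappa=-2\pi\mu,\qquad\mu=N\sigma|_{\Omega}-\nu.
\]
Integrating over large discs and using the decay of $\kappa$ gives $\mu(\hC)=0$, which is the stated identity between the masses. By Liouville's theorem, $\kappa(u)=-2\int(u-v)^{-1}\mu(\mathrm{d}v)$ off $K$, that is, $\partial g=-\kappa/2$.

The function $g$ is continuous on $\hC$, invariant under $u\mapsto1/\bar u$, and locally constant in $D$. The set $D\cap\{|u|\leq1\}$ is connected, because $B$ maps it homeomorphically onto a convex set. Therefore $g$ equals a constant $g_0$ on $\overline D=\hC\setminus\Omega$.

It remains to show that $g$ has no local minimum in $\Omega$. At finite points of $\Omega\setminus K$, this follows from $\kappa\neq0$, and at $\infty$ it follows by symmetry. Near $K$ and off $K$, the derivatives in polar coordinates are
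\[
|u|\,\frac{\partial g}{\partial|u|}=-\re(G-H),\qquad\frac{\partial g}{\partial\varphi}=\im(G-H).
\]
At a point of $K$ where $E>R$, the first expression tends to $-(E^2-R^2)^{1/2}<0$ from outside, so $g$ decreases in the outward direction. At an endpoint of $K$, the second tends to $b\sin\varphi\neq0$. By continuity, $g$ is then strictly monotone along the unit circle near that point. Hence the minimum of $g$ over $\overline\Omega$ is attained only on $\partial\Omega$, and $g>g_0$ in $\Omega$.
\end{proof}

\end{document}
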